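\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,microtype}

\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\VE}{\varepsilon}
\newcommand{\A}{\alpha}
\newcommand{\lm}{\lambda}

\begin{document}
\title{An elementary proof of the density theorem for distance graphs in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lyall and Magyar that sets of positive upper density in $\R^d$, $d\geq k+1$, contain all large dilates of any proper $k$-degenerate distance graph, and of its quantitative form in the unit cube. Both statements follow from one variance estimate, with no Fourier analysis.
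\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background}

Write $|A|$ for the Lebesgue measure of a measurable set $A\subseteq\R^d$, and let
\[
\delta^*(A)=\lim_{N\to\infty}\,\sup_{x\in\R^d}\frac{|A\cap(x+[0,N]^d)|}{N^d}
\]
be its \emph{upper Banach density}. Furstenberg, Katznelson and Weiss \cite{FKW} showed by ergodic theory that every sufficiently large distance occurs in a planar set of positive upper density. Falconer and Marstrand \cite{FM} gave a geometric proof, and Quas \cite{Q} a probabilistic one. Bourgain used the Fourier transform to pass from pairs of points to simplices.

\begin{thm}[Bourgain \cite{B}]\label{simplex}
Suppose that $d\geq k+1$ and that $\Delta\subseteq\R^d$ consists of $k+1$ affinely independent points. Then every $A\subseteq\R^d$ with $\delta^*(A)>0$ has a subset congruent to $\lm\cdot\Delta$ for each sufficiently large $\lm$.
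\end{thm}

Lyall and Magyar \cite{LM} extended Theorem \ref{simplex} to flexible configurations with arbitrarily many points. The purpose of this note is to prove their theorem from first principles.

\subsection{Distance Graphs and the Main Theorem}

A \emph{distance graph} in $\R^d$ is a finite connected graph $\Gamma$ whose vertices are points of $\R^d$. It is \emph{$k$-degenerate} if its vertex set can be listed as $V=\{v_0,\dots,v_n\}$ so that each of the sets
\[
V_j=\{v_i\,:\, i<j \text{ and $v_i$ is adjacent to $v_j$}\}
\]
has at most $k$ elements. It is \emph{proper} if, for this listing, each $V_j\cup\{v_j\}$ is affinely independent. We say that $A$ \emph{contains an isometric copy of $\lm\cdot\Gamma$} if there are distinct points $x_0,\dots,x_n\in A$ with $|x_i-x_j|=\lm|v_i-v_j|$ whenever $v_i$ and $v_j$ are adjacent. We ignore the trivial case $n=0$, so that $k\geq1$.

\begin{thm}[Lyall and Magyar \cite{LM}]\label{main}
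Suppose that $d\geq k+1$, that $\Gamma$ is a proper $k$-degenerate distance graph in $\R^d$, and that $A\subseteq\R^d$ is measurable. Then $A$ contains an isometric copy of $\lm\cdot\Gamma$
\begin{itemize}
\item[(i)] for every $\lm\geq\lm_0(A,\Gamma)$, if $\delta^*(A)>0$;
\item[(ii)] for every $\lm$ in an interval of length at least $\exp(-C_\Gamma|A|^{-2|V|})$, if $A\subseteq[0,1]^d$ and $|A|>0$.
\end{itemize}
\end{thm}

Two proofs are given in \cite{LM}. Each builds a measure on the space of copies of $\Gamma$ and estimates the resulting multilinear counting function through the Fourier decay of measures on lower-dimensional spheres. Part (ii) then needs either an energy increment over nested grids or a pigeonholing over frequency annuli. The later heat flow argument of Kova\v{c} \cite{K} for simplices and trees rests on the same decay estimates.

We use none of these tools. We fix the vertices of one slightly flexed copy of $\Gamma$ in turn, keeping a lower bound on the probability that a random rigid motion carries all the vertices fixed so far into $A$. The next vertex is always free to move along a circular arc. The proportion of this arc that lands in $A$ has small variance unless $A$ is noticeably denser on some smaller ball, and if the variance is small then some point of the arc lets us continue. Both parts of the theorem follow because a density cannot increase indefinitely.

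Several of the ideas have earlier sources. The closest is \cite{Q}, where the second moment method is applied to pairs of points. Averaging over rotations and using Cauchy--Schwarz at one vertex at a time go back to \cite{B} and \cite{LM}. Passing to a region of nearly maximal density is the starting point of \cite[Section 3.1]{LM}; see also Bukh \cite{Bukh} and Morris \cite{M}. Density increments originate with Roth \cite{R}, and a version for simplices in $\mathbb Z^d$ appears in \cite{LMP}. We add two observations. First, each vertex can be frozen as soon as it is chosen, so one only ever averages over a single arc. Second, a randomly rotated chord of a short arc has a radially decreasing density, so the variance is controlled directly by the density of $A$ on balls.

\medskip

\noindent
\emph{Remark on the ambient space in Theorem \ref{main}}

As in \cite[Section 2]{LM}, the graph is given in the same space $\R^d$ as $A$, and we regard $d$ as part of the data of $\Gamma$. Some such convention is necessary. Take a regular simplex in $\R^4$ and replace each edge by a bent path of two edges, one of them very short. The result is proper and $2$-degenerate, but it has no isometric copy in $\R^3$, since a copy would contain five almost equidistant points.

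\section{A Density Function and an Increment Inequality}

Throughout, $\Gamma$ is as in Theorem \ref{main}. In particular $d\geq2$.

\begin{defn}[Density Function]
Given a measurable set $A\subseteq\R^d$ and $r>0$, put
\[
D(r)=\sup\left\{\frac{|A\cap B|}{|B|}\,:\, B \text{ is a ball of radius at least } r\right\}.
\]
\end{defn}

The function $D$ is non-increasing and takes values in $[0,1]$. Our key proposition says that it must drop across any scale at which $\Gamma$ is missing.

\begin{propn}[Density Increment]\label{inc}
There is a constant $0<c\leq1/2$, depending only on $\Gamma$, with the following property. Let $A\subseteq\R^d$ be measurable, $\lm>0$, $0<\delta\leq1$ and $\VE=c\,\delta^{n+1}$. If
\begin{equation}\label{hyp}
D(\lm/\VE)\geq\delta\qquad\text{and}\qquad D(\VE\lm)\leq D(\lm/\VE)+\VE,
\end{equation}
then $A$ contains an isometric copy of $\lm\cdot\Gamma$.
\end{propn}

The proof uses two facts about circles. By an \emph{arc} we always mean an arc of a circle in $\R^d$ that subtends an angle of at most $\pi/2$ at the center.

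\begin{lem}[Flexibility]\label{flex}
There exist $\ell>0$ and disjoint balls $B_0,\dots,B_n$, centered at $v_0,\dots,v_n$, such that for any $1\leq j\leq n$ and any $y_0\in B_0,\dots,y_{j-1}\in B_{j-1}$ there is an arc $\gamma\subseteq B_j$ of length $\ell$ with
\begin{equation}\label{dist}
|y-y_i|=|v_j-v_i|\qquad\text{for all $y\in\gamma$ and $v_i\in V_j$}.
\end{equation}
\end{lem}

\begin{lem}[Random Chords]\label{chord}
Let $y,y'$ be uniformly distributed on an arc of length $\ell$, and let $U\in SO(d)$ be Haar distributed, all three being independent. Then for every Borel set $A\subseteq\R^d$, $z\in\R^d$ and $r>0$,
\[
\PP\bigl(z+U(y'-y)\in A\bigr)\leq D(r)+4r/\ell.
\]
\end{lem}

We deduce the proposition first and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition \ref{inc}]
After rescaling and discarding a null set, we may assume that $\lm=1$ and that $A$ is Borel. Take $\ell$ and $B_0,\dots,B_n$ from Lemma \ref{flex}, and choose $L$ so that these balls lie in $\{|y|\leq L\}$. Define $c$ by $(2+dL+4/\ell)\,c=4^{-(n+1)}$, so that
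\begin{equation}\label{eps}
(2+dL+4/\ell)\,\VE=(\delta/4)^{n+1}.
\end{equation}

\emph{Step 1: A nearly densest ball.}
Choose a ball $B$ of radius $R\geq1/\VE$ on which $A$ has density at least $D(1/\VE)-\VE$. Let $B^+$ be the concentric ball of radius $R+L$. Since $|B|/|B^+|\geq(1+L\VE)^{-d}\geq1-dL\VE$, we have
\[
\A:=\frac{|A\cap B|}{|B^+|}\geq D(1/\VE)-(1+dL)\,\VE.
\]
By \eqref{hyp} and \eqref{eps} it follows that $\A\geq\delta/2$ and
\begin{equation}\label{flat}
D(\VE)+4\VE/\ell\leq\A+(\delta/4)^{n+1}\leq\A+(\A/2)^{n+1}.
\end{equation}

\emph{Step 2: The variance along an arc.}
Choose $x\in B^+$ and $U\in SO(d)$ uniformly and independently. For $|y|\leq L$, let $H_y$ be the event that $x+Uy\in A\cap B$. The set $(A\cap B)-Uy$ lies in $B^+$ for every $U$, so the substitution $z=x+Uy$ gives
\[
\PP(H_y)=\A\qquad\text{and}\qquad
\PP(H_y\cap H_{y'})\leq\frac1{|B^+|}\int_{A\cap B}\PP\bigl(z+U(y'-y)\in A\bigr)\,dz.
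\]
For an arc $\gamma\subseteq\{|y|\leq L\}$ of length $\ell$, consider the random variable
\[
F_\gamma=\frac1\ell\int_\gamma 1_{H_y}\,dy,
\]
where $dy$ is arc length. Averaging the two relations above over $y,y'\in\gamma$ and applying Lemma \ref{chord}, we find that $\EE F_\gamma=\A$ and $\EE F_\gamma^2\leq\A\,(D(\VE)+4\VE/\ell)$. Hence \eqref{flat} gives
\begin{equation}\label{var}
\Var F_\gamma\leq\A\,(\A/2)^{n+1}.
\end{equation}

\emph{Step 3: Choosing the vertices.}
We select non-random points $y_j\in B_j$, for $j=0,\dots,n$ in turn, such that $|y_j-y_i|=|v_j-v_i|$ for all $v_i\in V_j$ and
\begin{equation}\label{ind}
\PP(H_{y_0}\cap\dots\cap H_{y_j})\geq\A\,(\A/2)^j.
\end{equation}
Start with $y_0=v_0$. Suppose that $1\leq j\leq n$ and that $y_0,\dots,y_{j-1}$ have been selected. Let $\gamma\subseteq B_j$ be the arc provided by Lemma \ref{flex}, and put $G=H_{y_0}\cap\dots\cap H_{y_{j-1}}$ and $p=\PP(G)$. Since $p\geq\A(\A/2)^{n-1}$, estimate \eqref{var} shows that $\Var F_\gamma\leq p\A^2/4$. By Cauchy--Schwarz,
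\[
\frac1\ell\int_\gamma\PP(G\cap H_y)\,dy=\A p+\EE\bigl[1_G\,(F_\gamma-\A)\bigr]\geq\A p-\sqrt{p\Var F_\gamma}\geq\frac{\A p}2.
\]
Some $y_j\in\gamma$ therefore has $\PP(G\cap H_{y_j})\geq\A p/2$, which completes the induction.

By \eqref{ind} with $j=n$, there are $x$ and $U$ for which all the points $x+Uy_j$ lie in $A$. They have the required edge lengths, and they are distinct because the balls $B_j$ are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flex}]
We claim that for each $1\leq j\leq n$ and $\eta>0$ there are $0<\eta'\leq\eta$ and $\ell_j>0$ with the following property: if $|y_i-v_i|\leq\eta'$ for all $i<j$, then some arc of length $\ell_j$ within distance $\eta$ of $v_j$ satisfies \eqref{dist}. Granting this, let $\eta_n$ be a third of the least distance between two vertices, and set $\eta_{j-1}=\eta_j'$ for $j=n,\dots,1$. The lemma then holds with $B_j$ the closed ball of radius $\eta_j$ about $v_j$ and $\ell=\min_j\ell_j$.

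To prove the claim, recall that $|V_j|\leq d-1$ and that $\Gamma$ is proper. We can thus add auxiliary points to $V_j$ to obtain a list $a=(a_1,\dots,a_{d-1})$ for which $v_j,a_1,\dots,a_{d-1}$ are affinely independent. For $b=(b_1,\dots,b_{d-1})$ near $a$, let
\[
S(b)=\{y\in\R^d\,:\,|y-b_m|^2=|v_j-a_m|^2\ \text{ for } 1\leq m\leq d-1\}.
\]
Subtracting the first equation from the others gives $d-2$ linear equations in $y$, with linearly independent normals $b_m-b_1$. They define a two-dimensional plane $\Pi(b)$ that varies continuously with $b$. If $o(b)$ is the orthogonal projection of $b_1$ onto this plane, then
\[
S(b)=\{y\in\Pi(b)\,:\,|y-o(b)|^2=|v_j-a_1|^2-|b_1-o(b)|^2\}.
\]
The vector $o(a)-a_1$ is a combination of the normals $a_m-a_1$, so $o(a)$ lies in the affine span of $a_1,\dots,a_{d-1}$ and differs from $v_j$. Hence $S(a)$ is a circle through $v_j$ of some radius $\rho>0$.

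The plane, the center and the squared radius are all continuous in $b$. So for all $b$ close enough to $a$, the set $S(b)$ is a circle of radius at least $\rho/2$ with a point within $\eta/2$ of $v_j$. An arc of length $\ell_j=\min\{\rho,\eta\}/2$ starting at that point subtends an angle of at most $1$ and stays within $\eta$ of $v_j$. The claim follows on taking $b$ to be the list $a$ with each $v_i\in V_j$ replaced by $y_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chord}]
Let the arc have radius $\rho$ and angle $\theta=\ell/\rho\leq\pi/2$, and write $W=U(y'-y)$. The central angle $s$ between $y$ and $y'$ has density $2(\theta-s)/\theta^2$ on $(0,\theta)$. Given $s$, the vector $W$ is uniformly distributed on the sphere of radius $t=2\rho\sin(s/2)$. Since $t\geq\rho s/2$,
\begin{equation}\label{short}
\PP(|W|\leq r)\leq\PP(s\leq 2r/\rho)\leq\frac2\theta\cdot\frac{2r}\rho=\frac{4r}\ell.
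\end{equation}

As $dt/ds=\rho\cos(s/2)$, the vector $W$ has a density $K$ on $\R^d$ whose value at $|w|=t$ is a constant multiple of
\[
\frac{\theta-s}{t^{d-1}\cos(s/2)}=\frac{\theta-s}{\rho\,t^{d-2}\sin s},
\]
and which vanishes for $|w|\geq2\rho\sin(\theta/2)$. Because $d\geq2$ and $\theta\leq\pi/2$, this is a non-increasing function of $|w|$. Let $h$ be its value at $|w|=r$. Then $K\leq h$ on $\{|w|>r\}$, and for $0<u<h$ the set $\{K>u\}$ is a ball of radius at least $r$. Therefore
\begin{align*}
\PP(z+W\in A,\ |W|>r)&\leq\int1_A(z+w)\min\{K(w),h\}\,dw\\
&=\int_0^h\bigl|A\cap(z+\{K>u\})\bigr|\,du\leq D(r)\int_0^\infty|\{K>u\}|\,du=D(r).
\end{align*}
Adding \eqref{short} gives the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to find scales $\lm$ at which \eqref{hyp} holds. A cube of side $N$ lies in a ball of radius $\sqrt d\,N$, so there is a constant $0<\kappa\leq1$, depending only on $d$, such that
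\begin{equation}\label{cube}
D(N)\geq\kappa\,\frac{|A\cap(x+[0,N]^d)|}{N^d}\qquad\text{for all $x\in\R^d$ and $N>0$}.
\end{equation}

\subsection{Proof of Part (i) of Theorem \ref{main}}

As $r\to\infty$, the function $D(r)$ decreases to a limit $\delta$, and $\delta\geq\kappa\,\delta^*(A)>0$ by \eqref{cube}. Put $\VE=c\,\delta^{n+1}$ and choose $\lm_0$ with $D(\VE\lm_0)\leq\delta+\VE$. For every $\lm\geq\lm_0$ we have
\[
\delta\leq D(\lm/\VE)\leq D(\VE\lm)\leq\delta+\VE,
\]
so Proposition \ref{inc} applies. \qed

\subsection{Proof of Part (ii) of Theorem \ref{main}}

Put $\delta=\kappa|A|$ and $\VE=c\,\delta^{n+1}$. By \eqref{cube},
\[
\delta\leq D(1)\leq D(\VE^3)\leq D(\VE^6)\leq\dots\leq1,
\]
so $D(\VE^{3m+3})\leq D(\VE^{3m})+\VE$ for some integer $0\leq m\leq1/\VE$. For every $\lm\in[\VE^{3m+2},\VE^{3m+1}]$ we then have
\[
\delta\leq D(\VE^{3m})\leq D(\lm/\VE)\leq D(\VE\lm)\leq D(\VE^{3m+3})\leq D(\VE^{3m})+\VE,
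\]
so Proposition \ref{inc} applies. Since $\VE\leq1/2$ and $|V|=n+1$, this interval has length at least
\[
\VE^{3m+2}\geq\VE^{4/\VE}\geq\exp(-4\VE^{-2})=\exp(-C_\Gamma|A|^{-2|V|}),
\]
where $C_\Gamma=4c^{-2}\kappa^{-2|V|}$. \qed

\end{document}
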